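\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\rH}{\textup{H}}
\newcommand{\an}{\textup{an}}
\newcommand{\aff}{\textup{aff}}
\newcommand{\ant}{\textup{ant}}
\newcommand{\too}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\characteristic}{char}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoremintro}{Theorem}
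\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\begin{document}

\title{Rigid analytic Stein groups and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete non-trivially valued non-Archimedean field. Maculan proved that an algebraic group over $K$ is affine as soon as its analytification is a closed subspace of an affine space. We give a short proof, which is the same in every characteristic and for every type of reduction. It rests on the maximum principle and on the invariance of the Gauss norm under translations. The same method shows that analytic functions on anti-affine groups, and in characteristic $0$ on universal vector extensions of abeloid varieties, are constant.
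\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
Fix a field $K$ which is complete for a non-trivial non-Archimedean absolute value. Call a separated $K$-scheme $X$ of finite type \emph{Stein} when its analytification $X^\an$ has a closed immersion into some $\bbA^{N,\an}_K$. By an \emph{algebraic group} we mean any group $K$-scheme of finite type, possibly disconnected or non-reduced. The purpose of this note is to give a simple proof of the following result of Maculan \cite{Mac20}.

\begin{maintheorem}
For an algebraic group over $K$, being Stein is equivalent to being affine.
\end{maintheorem}

Over $\bbC$ this fails, as Serre's example shows. The universal vector extension of a complex abelian variety of dimension $g \ge 1$ is not affine, although it is biholomorphic to $(\bbC^\times)^{2g}$.

We know of two earlier proofs. The original one computes the analytic functions on vector extensions of abelian varieties. It goes through formal models, the Tate--Raynaud uniformization and, depending on the residue characteristic, a theorem of Coleman or the Hodge--Tate decomposition. Maculan and Poineau \cite{MP25} later deduced the statement from a far more general theorem: on any variety over $K$, regular functions are dense in analytic ones. For this they compactify the variety, construct by blowing up a model on which the boundary extends to a flat Cartier divisor, and prove an approximation theorem on such models. The proof below needs no model, no uniformization and no approximation of analytic functions by regular ones.

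\subsection{Main results}
Let $V = \Ga^d$, with coordinates $t = (t_1, \dots, t_d)$. Suppose that $V$ acts on a $K$-analytic space $P$. For an analytic function $f$ on $P$, a point $x \in P(K)$ and a real number $r > 0$, set
\[ \| f \|_{x, r} := \max_{\alpha \in \bbN^d} |a_\alpha| r^{\deg \alpha}, \qquad \text{where } f(x + t) = \sum_{\alpha \in \bbN^d} a_\alpha t^\alpha \]
and $\deg \alpha = \alpha_1 + \cdots + \alpha_d$. Our main tool says that on a principal $V$-bundle with proper base a function grows in exactly the same way on all fibers (see Section~\ref{Sec:Gauss}).

\begin{theoremintro} \label{Thm:Growth}
Suppose $K$ algebraically closed. Let $P$ be a principal $V$-bundle over a proper connected $K$-analytic space, and let $x, y \in P(K)$. Then, for every sufficiently large $r$, the equality $\| f \|_{x, r} = \| f \|_{y, r}$ holds for all analytic functions $f$ on $P$.
\end{theoremintro}

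In Section~\ref{Sec:Stein} we use this to write down two distinct points of a non-affine group at which all analytic functions have the same absolute value. No analytic map to an affine space can then be injective. Sections~\ref{Sec:Stein} and~\ref{Sec:Gauss} together form the whole proof of the Main Theorem.

Section~\ref{Sec:Functions}, which is not needed for that proof, recovers the other theorems announced in the introduction of \cite{Mac20}. The principal one is the following (Theorem~\ref{Thm:Groups}).

\begin{theoremintro} \label{Thm:FunctionsIntro}
Let $G$ be an algebraic group over $K$ and $G_\aff = \Spec \Gamma(G, \cO_G)$. Then $G$ and $G_\aff$ have the same analytic functions.
\end{theoremintro}

\subsection{The role of the Gauss norm}
Let $X$ be the base of the bundle in Theorem~\ref{Thm:Growth}. Since $X$ is compact, the transition functions of the bundle may be taken to be translations of bounded size. An ultrametric disc of large radius is not moved by such translations. Hence the Gauss norm of $f$ along the fibers is a well-defined function on $X$. Locally it is a maximum of absolute values of analytic functions, so it is constant by the maximum principle. Over $\bbC$ the argument stops at the first step, because every non-zero translation moves a disc.

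Several ingredients are borrowed. The reduction to anti-affine groups and the Fourier expansion along the toric part are as in \cite{Mac20}. Multiplying a section of a homogeneous line bundle by its pull-back under $g \mapsto -g$ is a classical device \cite[\S 8]{Mum70}, also used in \cite{Mac20}. Translating Gauss points of subgroups goes back to Berkovich \cite[Chapter 5]{Ber90}. In complex analysis, a comparison of the growth of a function on different fibers, due to Lelong, underlies Skoda's counterexample to the Serre problem \cite{Sko77}; Theorem~\ref{Thm:Growth} is in the same spirit. Finally, the maximum principle on Berkovich spaces is known in much greater generality than we need (see for instance \cite{GR25}). We include a proof of the easy case used here.

\subsection{Reminders and conventions} \label{Sec:Conventions}
We work with Berkovich spaces \cite{Ber90, Ber93}. All of them are Hausdorff, and each point has a basis of strictly affinoid neighbourhoods. We write $\cO(X)$ for the ring of analytic functions on $X$ and $\cH(u)$ for the completed residue field at $u \in X$. A proper space is compact and has no boundary. The analytification of an abelian variety is proper and connected \cite[\S 3.4]{Ber90}. Principal bundles are understood to be trivial on the members of an open cover. Algebraic torsors under $\Ga^d$ or a split torus are trivial Zariski-locally, so their analytifications are principal bundles.

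An analytic function on $U \times V^\an$ expands as $\sum_\alpha f_\alpha t^\alpha$ with $f_\alpha \in \cO(U)$. For each $r > 0$, the functions $|f_\alpha| r^{\deg \alpha}$ tend to $0$ uniformly on compact subsets of $U$. For an entire series $h = \sum_\alpha h_\alpha t^\alpha$ over a complete valued extension of $K$, the \emph{Gauss norm} is $\| h \|_r = \max_\alpha |h_\alpha| r^{\deg \alpha}$. It is multiplicative and unchanged under $t \mapsto -t$. Moreover,
\begin{equation} \label{Eq:Translation}
\| h(t + c) \|_r = \| h(t) \|_r \qquad \text{if } |c| := \max_k |c_k| \le r.
\end{equation}
Indeed the ultrametric inequality gives $\le$, and translating by $-c$ gives $\ge$.

\section{Application to Stein algebraic groups} \label{Sec:Stein}

\subsection{Reminder on anti-affine groups} \label{Sec:Structure}
An algebraic group $G$ is \emph{anti-affine} if $\Gamma(G, \cO_G) = K$. We use two facts from the structure theory of algebraic groups. Both are purely algebraic.
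\begin{enumerate}
\item For any algebraic group $G$, the scheme $G_\aff = \Spec \Gamma(G, \cO_G)$ is an algebraic group, and $G \to G_\aff$ is a faithfully flat homomorphism whose kernel $G_\ant$ is anti-affine. Anti-affine groups are smooth, connected and commutative \cite[III.3.8]{DG70}.
\item Over an algebraically closed field, an anti-affine group $G$ is an extension
\begin{equation} \label{Eq:Chevalley}
0 \too T \times V \too G \too A \too 0
\end{equation}
where $A$ is an abelian variety, $T$ is a torus and $V = \Ga^d$. In positive characteristic $d = 0$. This follows from Chevalley's theorem; see \cite[\S 2]{Bri09}.
\end{enumerate}
The group law in \eqref{Eq:Chevalley} is written additively, also on $T$.

\subsection{Fourier expansion} \label{Sec:Fourier}
Let a split torus $T$ act on an analytic space $Y$, and let $f \in \cO(Y)$. The function $(y, z) \mapsto f(y + z)$ on $Y \times T^\an$ has a Laurent expansion
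\[ f(y + z) = \sum_{\chi} f_\chi(y) \chi(z), \qquad f_\chi \in \cO(Y), \]
indexed by the characters of $T$. In particular $f = \sum_\chi f_\chi$. By uniqueness of the expansion, $f_\chi$ has \emph{weight} $\chi$, meaning that $f_\chi(y + z) = \chi(z) f_\chi(y)$. If $Y \to Z$ is a principal $T$-bundle, then by local triviality the $T$-invariant functions on $Y$ are the functions on $Z$.

\subsection{Proof of the Main Theorem}

\begin{theorem} \label{Thm:TwoPoints}
Suppose $K$ algebraically closed. Let $G$ be a commutative extension \eqref{Eq:Chevalley} with $A \neq 0$. Then there are distinct points $\xi, \xi' \in G^\an$ such that $|f(\xi)| = |f(\xi')|$ for all $f \in \cO(G^\an)$.
\end{theorem}

\begin{proof}
Let $n \ge 2$ be an integer invertible in $K$. The group $A(K)$ has a non-zero point killed by $n$, and $(T \times V)(K)$ is $n$-divisible. Hence there is $\gamma \in G(K)$ with $n \gamma = 0$ whose image in $A$ is non-zero.

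The quotient $G/T$ is a principal $V$-bundle over $A$. Apply Theorem~\ref{Thm:Growth} to it and to the images of $0$ and $\gamma$. We obtain $r > 0$ such that, with the abbreviation $\| \cdot \|_g = \| \cdot \|_{g, r}$ for $g \in G(K)$,
\begin{equation} \label{Eq:Invariant}
\| F \|_0 = \| F \|_\gamma \qquad \text{for every $T$-invariant } F \in \cO(G^\an).
\end{equation}

\begin{claim}
If $f \in \cO(G^\an)$ has weight $\chi$ for some character $\chi$, then $\| f \|_0 = \| f \|_\gamma$.
\end{claim}

For $b \in G(K)$, the function $F(g) = f(g) f(b + \gamma - g)$ is $T$-invariant. We have
\[ F(t) = f(t) f(b + \gamma - t), \qquad F(\gamma + t) = f(\gamma + t) f(b - t). \]
The Gauss norm is multiplicative and unchanged under $t \mapsto -t$, so \eqref{Eq:Invariant} reads
\[ \| f \|_0 \| f \|_{b + \gamma} = \| f \|_\gamma \| f \|_b. \]
Taking $b = \gamma, 2\gamma, \dots$ gives by induction $\| f \|_\gamma^k = \| f \|_0^{k - 1} \| f \|_{k \gamma}$ for all $k \ge 1$. The case $k = n$ proves the Claim.

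Now let $\eta$ be the point of $(T \times V)^\an$ given by the Gauss norm
\[ \sum_{\chi, \alpha} a_{\chi, \alpha} \, \chi(z) t^\alpha \longmapsto \max_{\chi, \alpha} |a_{\chi, \alpha}| r^{\deg \alpha}. \]
For $g \in G(K)$ let $\xi_g \in G^\an$ be its translate by $g$. For any $f \in \cO(G^\an)$, the identity $f(g + z + t) = \sum_\chi f_\chi(g + t) \chi(z)$ shows that
\[ |f(\xi_g)| = \max_\chi \| f_\chi \|_g. \]
By the Claim, $|f(\xi_0)| = |f(\xi_\gamma)|$. The points $\xi_0$ and $\xi_\gamma$ are distinct because their images in $A^\an$ are.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
An affine group is Stein. Conversely, let $G$ be Stein. Being Stein is preserved by extension of scalars and affineness descends, so we may assume $K$ algebraically closed. The closed subgroup $G_\ant$ is Stein too; choose a closed immersion $j = (j_1, \dots, j_N) \colon G_\ant^\an \to \bbA^{N, \an}_K$. For a point $\xi$, the point $j(\xi)$ is by definition the seminorm $Q \mapsto |Q(j_1, \dots, j_N)(\xi)|$ on polynomials. Two points as in Theorem~\ref{Thm:TwoPoints} would therefore have the same image under $j$. Since $j$ is injective, the abelian variety in the presentation \eqref{Eq:Chevalley} of $G_\ant$ is zero. Thus $G_\ant$ is both affine and anti-affine, hence trivial, and $G = G_\aff$.
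\end{proof}

\section{Gauss norms on affine bundles} \label{Sec:Gauss}

In this section $K$ is algebraically closed.

\subsection{Statement} \label{Sec:GaussStatement}
Let $X$ be a proper connected $K$-analytic space and $P \to X$ a principal $V$-bundle. Choose a finite open cover $(U_i)$ of $X$ and sections $s_i \colon U_i \to P$, and write $s_j = s_i + c_{ij}$ on $U_i \cap U_j$. As $X$ is compact and Hausdorff, after shrinking the cover we may assume that $s_i$ is defined near the closure of $U_i$. Then there is $r_0 > 0$ such that $|c_{ij}| \le r_0$ on $U_i \cap U_j$ for all $i, j$. For $f \in \cO(P)$ write
\[ f(s_i(u) + t) = \sum_{\alpha} f_{i, \alpha}(u) t^\alpha, \qquad f_{i, \alpha} \in \cO(U_i). \]

\begin{proposition} \label{Prop:Constant}
For $r \ge r_0$ and $f \in \cO(P)$, the number
\[ \phi(u) := \max_\alpha |f_{i, \alpha}(u)| r^{\deg \alpha}, \qquad u \in U_i, \]
depends neither on $i$ nor on $u$.
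\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:Growth}]
Write $x = s_i(u) + c$ and $y = s_j(u') + c'$ with $u, u' \in X(K)$ and $c, c' \in K^d$. For $r \ge \max(r_0, |c|, |c'|)$, Proposition~\ref{Prop:Constant} and \eqref{Eq:Translation} give $\| f \|_{x, r} = \phi(u) = \phi(u') = \| f \|_{y, r}$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Constant}}

\begin{lemma}[Maximum principle] \label{Lemma:Maximum}
Let $h$ be an analytic function on a $K$-analytic space $U$ without boundary. If $|h|$ attains its maximum at $u$, then $|h|$ is constant near $u$.
\end{lemma}

\begin{proof}
We may assume $h(u) \neq 0$. Let $W = \cM(B)$ be a strictly affinoid neighbourhood of $u$. The number $|h(u)| = \sup_W |h|$ lies in $|K^\times|$, so after scaling it is $1$. Since $U$ has no boundary, $u$ is an interior point of $W$ over $K$. This means that the image of the reduction $\tilde{B}$ in the residue field of $\cH(u)$ is integral over the residue field $\tilde{K}$ \cite[Proposition 2.5.2 and Definition 2.5.7]{Ber90}. As $\tilde{K}$ is algebraically closed, there is $a \in K$ with $|(h - a)(u)| < 1$. Then $|a| = 1$, and $|h| = 1$ on the open neighbourhood $\{ |h - a| < 1 \}$ of $u$.
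\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Constant}]
For $u \in U_i \cap U_j$, the series $f(s_j(u) + t)$ over $\cH(u)$ is obtained from $f(s_i(u) + t)$ by the translation $t \mapsto t + c_{ij}(u)$. By \eqref{Eq:Translation}, the number $\phi(u)$ does not depend on $i$. The resulting function $\phi$ on $X$ is continuous, because $|f_{i, \alpha}| r^{\deg \alpha} \to 0$ locally uniformly on $U_i$. Since $X$ is compact, $\phi$ has a maximum $m$.

Suppose $\phi(u) = m$, and choose $i$ and $\alpha$ with $|f_{i, \alpha}(u)| r^{\deg \alpha} = m$. On $U_i$ we have
\[ |f_{i, \alpha}| r^{\deg \alpha} \le \phi \le m. \]
By Lemma~\ref{Lemma:Maximum} the left-hand side equals $m$ near $u$, hence so does $\phi$. The non-empty closed subset $\{ \phi = m \}$ is therefore open, and it is all of $X$ by connectedness.
\end{proof}

This completes the proof of the Main Theorem.

\section{Analytic functions on algebraic groups} \label{Sec:Functions}

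\subsection{Statements}

\begin{theorem} \label{Thm:Bundles}
Suppose $K$ algebraically closed of characteristic $0$. Let $P$ be a principal $V$-bundle over a proper, connected and reduced $K$-analytic space $X$. Assume that, for each non-zero linear form $\ell$ on $V$, the principal $\Ga$-bundle $P / \Ker \ell$ is non-trivial. Then $\cO(P) = K$.
\end{theorem}

\begin{corollary} \label{Cor:Abeloid}
Let $K$ be of characteristic $0$ and let $P$ be the universal vector extension of an abeloid variety $A$ over $K$. Then $\cO(P) = K$.
\end{corollary}

\begin{theorem} \label{Thm:Groups}
Let $G$ be an algebraic group over $K$.
\begin{enumerate}
\item If $G$ is anti-affine, then $\cO(G^\an) = K$.
\item In general, the pull-back $\cO(G_\aff^\an) \to \cO(G^\an)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{Cor:LineBundle}
Let $Y$ be the complement of the zero section in a line bundle on an algebraic group $G$ over $K$. If one of $G$ and $Y$ is Stein, then both are affine.
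\end{corollary}

Extension of scalars is injective on analytic functions. Applying this to $f - f(0)$, we see that it is enough to prove Corollary~\ref{Cor:Abeloid} and Theorem~\ref{Thm:Groups}~(1) over the completion of an algebraic closure of $K$.

\subsection{Proof of Theorem~\ref{Thm:Bundles}}
Write $\partial_k = \partial / \partial t_k$, and let $e_1, \dots, e_d$ be the standard basis of $\bbN^d$.

\begin{lemma} \label{Lemma:Linear}
Suppose $\characteristic K = 0$. Let $E \supsetneq K$ be a vector space of entire series in $t$ which is stable under $\partial_1, \dots, \partial_d$. Then some non-zero linear form is a limit of elements of $E$ for the norm $\| \cdot \|_1$.
\end{lemma}

\begin{proof}
Set $\rho = |p|$ if the residue characteristic is $p > 0$, and $\rho = 1$ otherwise. For a multi-index $\mu \neq 0$ we have $|\mu!| \ge |(\deg \mu)!| \ge \rho^{\deg \mu - 1}$.

Pick a non-constant $h = \sum_\alpha a_\alpha t^\alpha / \alpha!$ in $E$ and a real number $R > 1/\rho$. Since $h$ is entire and $|\alpha!| \le 1$, the numbers $|a_\alpha| R^{\deg \alpha}$ tend to $0$. Let $\alpha$ maximize them among non-zero multi-indices, and write $\alpha = \beta + e_k$ with $\beta \in \bbN^d$. The series
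\[ w := \frac{\partial^\beta h - a_\beta}{a_\alpha} = \sum_{\mu \neq 0} \frac{a_{\beta + \mu}}{a_\alpha \, \mu!} \, t^\mu \]
belongs to $E$. Its coefficient of $t_k$ is $1$, and its coefficient of $t^\mu$ has absolute value at most $(R \rho)^{1 - \deg \mu}$. Its linear part $\ell$ thus satisfies $\| \ell \|_1 = 1$ and $\| \ell - w \|_1 \le (R \rho)^{-1}$.

The distance to $E$ is a seminorm on the space of linear forms. Letting $R \to \infty$ shows that it is not equivalent to $\| \cdot \|_1$. All norms on a finite-dimensional $K$-vector space are equivalent, so this seminorm vanishes on a non-zero form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Bundles}]
Keep the notation of Section~\ref{Sec:GaussStatement}. After rescaling the coordinates of $V$ we may take $r_0 = 1$. Fix a $K$-point $x$ in the image of one of the $s_i$. By Proposition~\ref{Prop:Constant},
\begin{equation} \label{Eq:Bound}
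\sup_{U_i} |f_{i, \alpha}| \le \| f \|_{x, 1} \qquad \text{for all $f \in \cO(P)$ and all $i$, $\alpha$.}
\end{equation}
As $X$ is reduced, the map $f \mapsto f(x + t)$ is injective. Its image $E$ is stable under the $\partial_k$, because the action of $V$ makes them derivations of $\cO(P)$.

Suppose $E \neq K$. Lemma~\ref{Lemma:Linear} gives a linear form $\ell = \sum_k \ell_k t_k \neq 0$ and functions $f^{(n)} \in \cO(P)$ with $\| f^{(n)}(x + t) - \ell \|_1 \to 0$. Apply \eqref{Eq:Bound} to $f^{(n)} - f^{(m)}$. It shows that $f^{(n)}_{i, \alpha}$ converges, uniformly on $U_i$ and uniformly in $\alpha$, to a function $g_{i, \alpha}$. This limit is analytic because the supremum norm on a reduced affinoid algebra is complete \cite[6.2.4, Theorem 1]{BGR84}.

Derivation does not increase $\| \cdot \|_1$, so $\| \partial_k f^{(n)} - \ell_k \|_{x, 1} \to 0$. Applying \eqref{Eq:Bound} to $\partial_k f^{(n)} - \ell_k$ gives $g_{i, e_k} = \ell_k$, and $\alpha_k g_{i, \alpha} = 0$ for $\deg \alpha \ge 2$. In characteristic $0$ this forces $g_{i, \alpha} = 0$ for $\deg \alpha \ge 2$. Since $|c_{ij}| \le 1$, we may pass to the limit in the identity $f^{(n)}_{j, 0} = \sum_\alpha f^{(n)}_{i, \alpha} c_{ij}^\alpha$, and we find
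\[ g_{j, 0} - g_{i, 0} = \ell(c_{ij}). \]
The cocycle $\ell(c_{ij})$ defining $P / \Ker \ell$ is thus a coboundary, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Abeloid}]
The universal vector extension is a principal $V$-bundle for which $\ell \mapsto [P / \Ker \ell]$ is an isomorphism from the dual of $V$ onto $\rH^1(A, \cO_A)$; see \cite{Mac24}. Its formation commutes with extension of scalars, so Theorem~\ref{Thm:Bundles} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Groups}}
We use GAGA for the abelian variety $A$: a coherent sheaf on $A$ and its analytification have the same cohomology \cite[\S 3.4]{Ber90}.

\begin{proof}[Proof of (1)]
Assume $K$ algebraically closed, write $G$ as in \eqref{Eq:Chevalley} and set $P = G/T$. We first check that $\cO(P^\an) = K$. In positive characteristic $P = A$ and this is GAGA. In characteristic $0$, suppose that $P^\an / \Ker \ell$ is trivial for some $\ell \neq 0$. By GAGA the bundle $P / \Ker \ell$ is isomorphic to $A \times \bbA^1$, which produces a non-constant regular function on $G$. This is impossible, so Theorem~\ref{Thm:Bundles} applies.

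By Fourier expansion it remains to show that a non-zero function $f$ of weight $\chi$ is constant. For $b \in G(K)$, the function $g \mapsto f(g) f(b - g)$ comes from $P^\an$ and is therefore constant. In other words,
\[ f(g) f(g') = f(0) f(g + g') \qquad \text{for } g, g' \in G(K). \]
Taking $g' = g$ with $f(g) \neq 0$ shows $f(0) \neq 0$. Taking $g' = -g$ then shows that $f$ has no zero. A non-Archimedean entire function without zeros is constant, so $f$ is $V$-invariant. Hence $f$ is a function of weight $\chi$ on the principal $T$-bundle $G/V \to A$, that is, an analytic section of an algebraic line bundle on $A$. By GAGA it is a regular function on $G$, hence a constant.
\end{proof}

\begin{proof}[Proof of (2)]
Set $H = G_\ant$. The morphism $G \to G_\aff$ is smooth and surjective, so it has sections \'etale-locally, and $G \times_{G_\aff} G \cong G \times H$. Analytic functions form a sheaf for the \'etale topology \cite[\S 4.1]{Ber93}. It therefore suffices to prove, for $f \in \cO(G^\an)$, that the function $F(g, h) = f(gh) - f(g)$ on $G^\an \times H^\an$ is zero.

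Let $W = \cM(B)$ be an affinoid domain of $G^\an$. The Banach space $B$ is of countable type, hence finite-dimensional or isomorphic to the space of null sequences \cite[Proposition 10.4]{Sch02}. In the corresponding basis $(b_m)$, the restriction of $F$ to $W \times H^\an$ is written uniquely as $\sum_m b_m F_m$ with $F_m \in \cO(H^\an)$. Each $F_m$ vanishes at the neutral element and is constant by (1). Thus $F = 0$.
\end{proof}

\subsection{Proof of Corollary~\ref{Cor:LineBundle}}
The morphism $Y \to G$ is affine. In view of the Main Theorem, we only have to show that $G$ is affine when $Y$ is Stein. We may assume $K$ algebraically closed and, after restricting to $G_\ant$, that $G$ is anti-affine. Suppose that $G(K)$ contains a point $g \neq 0$. The fibers $Y_0^\an$ and $Y_g^\an$ are disjoint closed subspaces of some $\bbA^{N, \an}_K$. By Kiehl's Theorem B \cite[Satz 2.4]{Kie67}, analytic functions on a closed subspace of $\bbA^{N, \an}_K$ extend to the whole space. So there is $f \in \cO(Y^\an)$ equal to $0$ on the first fiber and to $1$ on the second. The $\Gm$-invariant Fourier coefficient of $f$ is a function on $G^\an$ taking the values $0$ and $1$, which contradicts Theorem~\ref{Thm:Groups}~(1). Hence the smooth group $G$ is trivial. \qed

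\end{document}
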